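\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\df}{def}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sk}{{\sf k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mb}{{\mathfrak b}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\mj}{{\mathfrak j}}
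\newcommand{\mq}{{\mathfrak q}}
\newcommand{\mr}{{\mathfrak r}}
\newcommand{\mA}{{\mathfrak A}}
\newcommand{\inc}{\subseteq}
\newcommand{\tr}{{\sf T}}

\begin{document}

\title{\large The Gorenstein Colength: a Formula, Polynomial Bounds and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a formula for the Gorenstein colength of every Artinian local ring and construct a closest Gorenstein ring. For rings containing a field, we show that Teter's condition determines the colength up to a polynomial. We then prove that no algorithm computes the colength of algebras over $\Q(t)$ or $\Q$, even within a fixed factor less than two, and that approximating it over $\C$ within any constant factor is NP-hard under randomized reductions.
\end{abstract}

\section{\large Introduction}

Every Artinian local ring is a quotient of a Gorenstein Artin local ring, and one would like to know the shortest such ring. Ananthnarayan \cite{A1} introduced the Gorenstein colength to measure the difference in length. He singled out two problems: to compute this number intrinsically, and to construct a Gorenstein ring attaining it. We solve both problems, and then show that no solution can be turned into an algorithm over the rational numbers. We first fix notation.

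\begin{setup}\label{S1}\hfill

\noindent
1. Let $(R,\m,\sk)$ be an Artinian local ring with canonical module $\omega$, and let $\lambda$ denote length. A \emph{cover} of $R$ is a Gorenstein Artin local ring $S$ with a surjection $S\to R$. A \emph{Teter map} is an $R$-linear map $f:\omega\to R$ with $f(x)y=f(y)x$ for all $x,y\in\omega$.

\noindent
2. Write $R=T/\mb$, where $T$ is a power series ring over $\sk$ if $\sk$ has characteristic zero, and over a Cohen ring of $\sk$ otherwise. The map $T\to R$ then lifts to every cover \cite[$0_{\rm IV}$, 19.8.6]{EGA}. Let $E$ be the injective hull of $\sk$ over $T$, and identify $\omega$ with $(0:_E\mb)$.

\noindent
3. If $R$ is a $\sk$-algebra and $K$ is an extension field of $\sk$, we put $R_K=R\otimes_\sk K$.
\end{setup}

\begin{definition}
The \emph{Gorenstein colength} $g(R)$ is the least value of $\lambda(S)-\lambda(R)$ over all covers $S$. The \emph{Teter colength} $\tau(R)$ is the least value of $\lambda(R/f(\omega))$ over all Teter maps $f$.
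\end{definition}

It follows from \cite[Proposition 3.5, Lemma 3.7]{A1} that $\tau(R)\le g(R)$. In this language, the theorem of Teter \cite{T} reads as follows.

\begin{theorem}[Teter]
One has $g(R)\le1$ if and only if $\tau(R)\le 1$.
\end{theorem}

Huneke and Vraciu \cite{HV} replaced Teter's condition by the self-duality of $\m$ when $2$ is a unit and $\soc(R)\inc\m^2$. The next case was treated in \cite[Theorem 5.5]{A1}.

\begin{theorem}[Ananthnarayan]
Suppose that $2$ is a unit in $R$, and that $R$ is the quotient of a regular local ring by an ideal inside the sixth power of its maximal ideal. Then $g(R)\le2$ if and only if $R$ has an ideal $\ma\simeq\Hom_R(\ma,\omega)$ with $\lambda(R/\ma)\le2$.
\end{theorem}

Exact values for powers of parameter ideals were found in \cite{A2}, and bounds for fiber products in \cite{AAM}. Elias and Homs \cite{EH} described rings of low colength by inverse systems. Elias, Homs and Mourrain \cite{EHM} gave algorithms for the minimal covers of such rings.

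Our first result holds in every colength and every characteristic. To a Teter map $f$ we attach a number $\df(f)$, its \emph{defect}. It is the least rank of a bilinear form in a class determined by $f$ (Definition \ref{D:def}).

\medskip\noindent
{\bf Theorem \ref{T:formula}.} {\it For every Artinian local ring,
$g(R)=\min_f\,\{\lambda(R/f(\omega))+\df(f)\}$, where $f$ runs over the Teter maps. A cover attaining the minimum is constructed in Proposition {\rm\ref{P:cover}}.}

\medskip
The Teter maps of a $\sk$-algebra form a vector space, so $\tau(R)$ comes from the rank of a generic element and is easy to compute. Our second result shows that it controls $g(R)$, with a bound independent of the length, type and embedding dimension of $R$.

\medskip\noindent
{\bf Theorem \ref{T:bound}.} {\it If $R$ contains a field, then $g(R)\le2\,\tau(R)^3$. If $R$ contains $\Q$ and $\m^\ell=0$, then $g(R)\le4\ell\,\tau(R)^2$.}

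\medskip
The defect, on the other hand, is as complicated as an arbitrary system of polynomial equations. This is our main theorem (Theorem \ref{T:main}). It has the following consequences, in which an algebra is given by its multiplication table.

\medskip\noindent
{\bf Theorem \ref{T:cons}.} {\it The following hold already for graded algebras with $\m^4=0$.\\
{\rm 1)} Let $\sk$ be $\Q(t)$ or $\Q$, and let $C<2$. No algorithm takes a $\sk$-algebra $R$ and returns a number between $g(R)$ and $Cg(R)$.\\
{\rm 2)} Let $K$ be any field of characteristic zero and $C$ any constant. Unless ${\rm NP}\inc{\rm BPP}$, no polynomial time algorithm takes a $\Q$-algebra $R$ and returns a number between $g(R_K)$ and $Cg(R_K)$.\\
{\rm 3)} The ratio $g(R)/g(R_\C)$ is unbounded on non-Gorenstein $\Q$-algebras.\\
{\rm 4)} Over every field of characteristic zero there are algebras with $\tau(R)$ arbitrarily large and $g(R)\ge\tau(R)^2/200$.}

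\medskip
Part (1) uses the negative solution of Hilbert's tenth problem. For $\Q(t)$ this is a theorem of Denef \cite{D}. For $\Q$ it is the recent preprint \cite{O}, which is used nowhere else in this paper. Part (4) shows that the exponent $2$ in Theorem \ref{T:bound} is optimal. By part (3), no invariant preserved by field extension can estimate $g(R)$ within a constant factor. The colength of the trace of $\omega$ is one such invariant.

The formula is proved in section 2 and the bounds in section 3. In section 4 we construct rings whose colength is the solution of a prescribed rank minimization problem. The main theorem is deduced in section 5.

\section{\large A Formula for the Gorenstein Colength}

We start from a length count, which refines \cite[Lemma 3.7]{A1}.

\begin{lemma}\label{L:count}
Let $S\to R$ be a cover with kernel $\mq$, and identify $\omega$ with $(0:_S\mq)$. The restriction $f:\omega\to R$ is a Teter map, and
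\[
\lambda(S)-\lambda(R)=\lambda(R/f(\omega))+\lambda(\mq/(\mq\cap\omega)).
\]
\end{lemma}

\begin{proof}
Both $f(x)y$ and $f(y)x$ equal the product $xy$ in $S$. The module $\mq\cap\omega=\ker f$ has length $\lambda(\omega)-\lambda(f(\omega))=\lambda(R/f(\omega))$, and $\lambda(S)-\lambda(R)=\lambda(\mq)$.
\end{proof}

In the next three items, $T$ may be any Noetherian local ring mapping onto $R$.

\begin{definition}\label{D:def}
A \emph{form} on an ideal $\ma\inc T$ is a symmetric $T$-bilinear map $\gamma:\ma\times\ma\to E$. Its \emph{radical} is $\rad\gamma=\{a\in\ma:\gamma(a,\ma)=0\}$, and its \emph{rank} is $\rk\gamma=\lambda(\ma/\rad\gamma)$. Each $F\in E$ gives a form $(a,b)\mapsto abF$, which we also denote by $F$.

Let $f$ be a Teter map and $\ma$ the preimage of $f(\omega)$ in $T$. For $a,b\in\ma$, choose $y\in\omega$ with $f(y)$ equal to the image of $b$, and put $\beta_f(a,b)=ay$. The \emph{defect} of $f$ is
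\[
\df(f)=\min\{\rk(F-\beta_f):F\in E\}.
\]
\end{definition}

\begin{remark}
Teter's condition makes $\beta_f$ well defined and symmetric. Since $\omega$ is a faithful $R$-module, $\rad\beta_f=\mb$. As $E$ is injective, a form comes from $E$ exactly when it vanishes on the kernel of $\Sym^2\ma\to\ma^2$, the module studied by Simis and Vasconcelos \cite{SV}. So the defect depends only on the restriction of $\beta_f$ to this kernel. In particular, it is zero when $\ma$ is generated by a regular sequence. This is the situation of \cite[Corollary 5.2]{A1}.
\end{remark}

\begin{proposition}\label{P:cover}
Let $f$ be a Teter map and $F\in E$. There is a cover $S$ with
$\lambda(S)-\lambda(R)\le\lambda(R/f(\omega))+\rk(F-\beta_f)$.
\end{proposition}

\begin{proof}
If $f$ is onto, then $R\simeq\omega$ and we take $S=R$. So assume that $\ma$ is proper. Put $\beta=\beta_f$ and $\gamma=F-\beta$. Since $E$ is injective, we can choose finitely many pairs $(a_j,F_j)\in\ma\times E$ such that
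\begin{itemize}
\item $\gamma(a_j,a)=aF_j$ for all $a\in\ma$,
\item the $a_j$ generate $\ma$, and
\item those $F_j$ for which $a_j=0$ generate $(0:_E\ma)$.
\end{itemize}
Take one variable $Y_j$ for each pair. Define a $T$-linear map $\Phi:T[Y]\to E$ by
\[
\Phi(1)=F,\qquad \Phi(Y_j)=F_j,\qquad
\Phi(Y_{j_1}\cdots Y_{j_r})=a_{j_3}\cdots a_{j_r}\gamma(a_{j_1},a_{j_2})\quad(r\ge2).
\]
The order of the factors does not matter, because $a\gamma(b,c)=\gamma(ab,c)=b\gamma(a,c)$ for $a,b,c\in\ma$. Set
\[
\mc=\{u\in T[Y]:\Phi(uT[Y])=0\},\qquad S=T[Y]/\mc .
\]
Let $p,p':T[Y]\to T$ be the $T$-algebra maps with $p(Y_j)=0$ and $p'(Y_j)=a_j$, and let $\ma'=p^{-1}(\ma)$. As a $T$-module, $\ma'$ is generated by $\ma$ and the nonconstant monomials in $Y$. Checking on these generators gives
\begin{equation}\label{E:split}
\Phi(uv)=\beta(pu,pv)+\gamma(p'u,p'v)\qquad\text{for }u,v\in\ma'.
\end{equation}

We first show that $p$ induces a surjection $S\to R$. Let $u\in\mc$. If $a_j=0$, then $0=\Phi(uY_j)=p(u)F_j$. Hence $p(u)$ kills $(0:_E\ma)$, and so $u\in\ma'$. Given $a=\sum t_ja_j\in\ma$, apply \eqref{E:split} with $v=a-\sum t_jY_j$. We get $\beta(pu,a)=0$, and therefore $pu\in\mb$.

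Next let $\mr=\{u\in\ma':pu\in\mb,\ p'u\in\rad\gamma\}$. Then $\lambda(\ma'/\mr)\le\lambda(\ma/\mb)+\rk\gamma$. By \eqref{E:split}, sending $u$ to $\Phi(u\,\cdot\,)$ embeds $\mr/(\mr\cap\mc)$ in $\Hom_T(T[Y]/\ma',E)$, which has length $\lambda(T/\ma)$. Thus
\[
\lambda_T(S)\le2\lambda(T/\ma)+\lambda(\ma/\mb)+\rk\gamma=\lambda(R)+\lambda(T/\ma)+\rk\gamma .
\]
The $a_j$ act nilpotently on the values of $\gamma$, so the $Y_j$ are nilpotent in $S$. Hence $S$ is Artinian local with residue field $\sk$. Finally, $\Phi$ gives an injection $S\to\Hom_T(S,E)$, which is bijective by length. So $S$ is self-injective.
\end{proof}

\begin{theorem}\label{T:formula}
With notation as in Setup {\rm\ref{S1}},
\[
g(R)=\min\{\lambda(R/f(\omega))+\df(f): f\text{ is a Teter map}\}.
\]
\end{theorem}

\begin{proof}
Proposition \ref{P:cover} gives the inequality $\le$. Conversely, let $S\to R$ be a cover with kernel $\mq$. Lift $T\to R$ to $S$, and choose a $T$-linear map $\Phi:S\to E$ which is injective on $\soc(S)$. It carries $(0:_S\mq)$ isomorphically onto $(0:_E\mb)$, and we use this as the identification in Lemma \ref{L:count}. Let $f$ be the resulting Teter map and $\ma$ the preimage of $f(\omega)$ in $T$.

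The image in $S$ of an element $a\in\ma$ can be written as $a'+a''$, with $a'\in\omega$ and $a''\in\mq$. As $\mq\omega=0$, we have $\beta_f(a,b)=\Phi(a'b')$. For $F=\Phi(1)$ this gives
\[
(F-\beta_f)(a,b)=\Phi(a''b'').
\]
The rule $a\mapsto a''$ is a $T$-linear map $\ma\to\mq/(\mq\cap\omega)$ whose kernel lies in the radical of this form. Hence $\df(f)\le\lambda(\mq/(\mq\cap\omega))$, and Lemma \ref{L:count} finishes the proof.
\end{proof}

\section{\large Gorenstein Colength and Teter Maps}

We now bound the defect of $f$ in terms of the ring $R/f(\omega)$ alone. The idea is to thicken this ring along a path joining two of its points. The computation is modeled on Chen's iterated integrals \cite{C}.

\begin{setup}\label{S3}
Suppose that $R$ contains a field, and fix a coefficient field $\sk$. Let $f$ be a Teter map such that $A=R/f(\omega)$ has length $c\ge1$ and embedding dimension $e$. Choose a surjection $P=\sk[x_1,\dots,x_n]\to R$ which sends each $x_i$ into $\m$, and sends $x_i$ into $f(\omega)$ for $i>e$. Write $A=P/\ma$. Taking $T=P_{(x)}$ in Definition \ref{D:def}, we obtain a form $\beta=\beta_f$, which we restrict to $\ma$.

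Identify $P\otimes_\sk P$ with $\sk[x,x']$, and put $\mA=\ma\otimes P+P\otimes\ma$. For $u\in P$, let
\[
u^{(i)}=u(x_1',\dots,x_i',x_{i+1},\dots,x_n),\qquad u(s)=u(x+s(x'-x)).
\]
Define two ideals of $P$, both contained in $\ma$, by
\[
\mj_1=\{u:u^{(i)}\in\mA\text{ for }0\le i\le n\},\qquad
\mj_2=\{u:u(s)\in\mA[s]\}.
\]
\end{setup}

\begin{lemma}\label{L:path}
Let $\mj=\mj_1$, or let $\mj=\mj_2$ and $\operatorname{char}\sk=0$. If $u_l,v_l\in\mj$ and $\sum_lu_lv_l=0$, then $\sum_l\beta(u_l,v_l)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the Koszul algebra over $P\otimes P$ with generators $\epsilon_i$ and differential $d\epsilon_i=x_i'-x_i$. View $\beta$ as a $\sk$-linear map on $\ma\otimes_\sk\ma$. It kills $(x_i'-x_i)(\ma\otimes\ma)$ for every $i$.

Suppose that $\Theta\in\mathcal K_2$ has $d\Theta\in\mA\mathcal K_1$. Write $d\Theta=\zeta_L+\zeta_R$, with $\zeta_L\in(\ma\otimes P)\mathcal K_1$ and $\zeta_R\in(P\otimes\ma)\mathcal K_1$. Then $d\zeta_L=-d\zeta_R$ lies in $\ma\otimes\ma$, and we set
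\[
\kappa(\Theta)=\beta(d\zeta_L).
\]
Another splitting changes $\zeta_L$ by an element of $(\ma\otimes\ma)\mathcal K_1$. So $\kappa$ is well defined and $\sk$-linear.

Call $\xi\in\mathcal K_1$ \emph{closed} if $d\xi\in\mA$. We claim that
\begin{equation}\label{E:prod}
\kappa(\xi\wedge\eta)=0\qquad\text{if $\xi$ and $\eta$ are closed.}
\end{equation}
Write $d\xi=a_L+a_R$ and $d\eta=b_L+b_R$, with $a_L,b_L\in\ma\otimes P$ and $a_R,b_R\in P\otimes\ma$. We may take $\zeta_L=a_L\eta-b_L\xi$, and then $d\zeta_L=a_Lb_R-b_La_R$. Let $\mu:P\otimes P\to P$ be multiplication. Bilinearity gives $\beta(a_Lb_R)=\beta(\mu a_L,\mu b_R)$, and similarly for $b_La_R$. Since $\mu d=0$, we have $\mu a_R=-\mu a_L$ and $\mu b_R=-\mu b_L$. Now \eqref{E:prod} follows from the symmetry of $\beta$.

Next we construct a $\sk$-linear map $D:P\to\mathcal K_1$ and elements $\Theta(u,v)\in\mathcal K_2$ such that
\begin{equation}\label{E:chen}
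\begin{aligned}
dDu&=1\otimes u-u\otimes1,\\
d\Theta(u,v)&=D(uv)-(u\otimes1)Dv-(1\otimes v)Du,
\end{aligned}
\end{equation}
and such that, for $u,v\in\mj$, the element $\Theta(u,v)$ is a linear combination of products of two closed elements.

For $\mj_1$, put
\[
\nabla_iu=\frac{u^{(i)}-u^{(i-1)}}{x_i'-x_i}\,\epsilon_i,\qquad
Du=\sum_i\nabla_iu,\qquad
\Theta(u,v)=\sum_{i<j}\nabla_iu\wedge\nabla_jv.
\]
Since $d\nabla_iu=u^{(i)}-u^{(i-1)}$, the element $\nabla_iu$ is closed for $u\in\mj_1$, and the sums telescope:
\[
d\Theta(u,v)=\sum_j(u^{(j-1)}-u^{(0)})\nabla_jv-\sum_i(v^{(n)}-v^{(i)})\nabla_iu .
\]
The rule $\nabla_i(uv)=u^{(i-1)}\nabla_iv+v^{(i)}\nabla_iu$ now gives \eqref{E:chen}.

For $\mj_2$, put $\nabla u(s)=\sum_i(\partial u/\partial x_i)(s)\,\epsilon_i$ and, integrating polynomials formally,
\[
Du=\int_0^1\nabla u(s)\,ds,\qquad
\Theta(u,v)=\iint_{0\le s\le t\le1}\nabla u(s)\wedge\nabla v(t)\,ds\,dt.
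\]
The boundary of $\nabla u(s)$ is the derivative of $u(s)$ with respect to $s$. So the coefficients of $\nabla u(s)$ are closed for $u\in\mj_2$, and
\[
d\Theta(u,v)=\int_0^1(u(t)-u(0))\nabla v(t)\,dt-\int_0^1(v(1)-v(s))\nabla u(s)\,ds .
\]
The product rule gives \eqref{E:chen}.

Finally, let $\Theta=\sum_l\Theta(u_l,v_l)$. By \eqref{E:prod}, $\kappa(\Theta)=0$. On the other hand, by \eqref{E:chen} and $\sum u_lv_l=0$, we may take $\zeta_L=-\sum(u_l\otimes1)Dv_l$. Then $d\zeta_L=-\sum u_l\otimes v_l$, and so $\kappa(\Theta)=-\sum\beta(u_l,v_l)$.
\end{proof}

\begin{theorem}\label{T:bound}
If $R$ contains a field, then $g(R)\le2\,\tau(R)^3$. If $R$ contains $\Q$ and $\m^\ell=0$, then $g(R)\le4\ell\,\tau(R)^2$.
\end{theorem}

\begin{proof}
If $\tau(R)=0$, then $R$ is Gorenstein. Otherwise use Setup \ref{S3} with $c=\tau(R)$, and let $\mj$ be as in Lemma \ref{L:path}. By that lemma, $\beta$ induces a $P$-linear map $\mj^2\to E$. As $E$ is injective, this map is multiplication by some $F\in E$. The form $\gamma=F-\beta$ vanishes on $\mj\times\mj$, so $\mj/(\mj\cap\rad\gamma)$ embeds in $\Hom_P(\ma/\mj,E)$. Hence $\rk\gamma\le2\lambda(\ma/\mj)$, and Proposition \ref{P:cover} gives
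\[
g(R)\le c+2\lambda(\ma/\mj)\le2\lambda(P/\mj).
\]
For $i>e$ we have $u^{(i)}\equiv u^{(e)}$ modulo $\mA$. Thus $P/\mj_1$ embeds in $(A\otimes A)^{e+1}$, which has length at most $c^3$. The ring $P/\mj_2$ embeds in $(A\otimes A)[s]$. Monomials of degree at least $2\ell-1$ map to zero there, so the image has degree at most $2\ell-2$ in $s$. Hence $\lambda(P/\mj_2)\le(2\ell-1)c^2$.
\end{proof}

Thus every Artinian local ring containing a field satisfies
\[
\boxed{\ \tau(R)\ \le\ g(R)\ \le\ 2\,\tau(R)^3.\ }
\]

\section{\large Gorenstein Colength and the Gauss Rank}

From now on $\sk$ has characteristic zero. Let $X$ be a $\sk$-vector space of dimension $n\ge4$. Put $W=\Sym^2X$ and $N=\dim W=n(n+1)/2$.

\begin{definition}
A symmetric bilinear form on $W$ is \emph{Hankel} if it equals $(w,w')\mapsto G(ww')$ for a linear functional $G$ on $\Sym^4X$. The \emph{Gauss rank} $\grk(Q)$ of a symmetric form $Q$ on $W$ is the least rank of $Q-G$ with $G$ Hankel. We write $\grk_K$ for the Gauss rank over an extension field $K$.
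\end{definition}

The name refers to the Gauss equations \cite{BBG}. The class of $Q$ modulo Hankel forms is an algebraic curvature tensor, and $\grk(Q)$ is the least number of second fundamental forms, counted with scalar coefficients, that produce it.

\begin{proposition}\label{P:real}
Let $Q_1,\dots,Q_J$ be symmetric forms on $W$, with $J\ge1$. There is a standard graded Artinian $\sk$-algebra $R$ with $\m^4=0$ such that, for every extension field $K$, we have $\tau(R_K)=2n+9$ and
\[
g(R_K)=2n+9+\min\Big\{\grk_K\Big(\sum_jt_jQ_j\Big):t\in(K^\times)^J\Big\}.
\]
Its multiplication table is obtained by linear algebra of size polynomial in $n$ and $J$.
\end{proposition}

\begin{proof}
The construction commutes with field extension, so we may take $K=\sk$. Write $Q_t=\sum t_jQ_j$.

\smallskip\noindent
\emph{The ring.} Let $Z=Z_1\oplus\dots\oplus Z_J$, where each block $Z_j$ is a copy of $W\oplus W^*$. For $t\in\sk^J$ and $z\in Z$, let $tz$ be obtained by multiplying the $j$th component of $z$ by $t_j$. Choose a basis of $Z$ made of a pair of dual bases in each block. Define four symmetric forms on $Z$, for which distinct blocks are orthogonal:
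\begin{itemize}
\item $B_0((w,u),(w',u'))=u(w')+u'(w)$ on each block;
\item $B_1$ has the identity matrix;
\item $B_2$ has the diagonal matrix with entries $1,2,3,\dots$;
\item $B_3$ has entry $1$ for two distinct basis vectors in one block, and $0$ elsewhere.
\end{itemize}
These forms are linearly independent, and each has rank at least two. Let $\pi:W\to Z$ have $j$th component $w\mapsto(w,\frac12Q_j(w,\cdot))$. Then
\[
B_0(t\pi w,\pi w')=Q_t(w,w').
\]

Let $V=Z\oplus X\oplus\langle s_0,s_1,s_2,s_3\rangle$ and $P=\Sym V$. The ring $P$ acts on linear functionals by $(uF)(v)=F(uv)$. Define a functional $F_t$ on $P$ by
\[
F_t(zz's_\alpha^2)=B_\alpha(tz,z'),\qquad F_t(zs_0w)=B_0(tz,\pi w)
\]
for $z,z'\in Z$, $w\in W$ and $0\le\alpha\le3$, and let it vanish on all other types of monomials. Put $C_z=zF_{(1,\dots,1)}$, so that $zF_t=C_{tz}$. Let
\[
\omega=\sum_{z\in Z}PC_z,\qquad \mb=\ann_P\omega,\qquad R=P/\mb .
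\]
By Macaulay duality, $\omega$ is the canonical module of $R$. Also $\m^4=0$, since each $C_z$ is supported in degree three.

For $v=z'+\sum c_\alpha s_\alpha+x\in V$, $z''\in Z$ and $x'\in X$, we have
\begin{equation}\label{E:eval}
\begin{aligned}
(vC_z)(s_\alpha^2)&=B_\alpha(z,z'),\\
(vC_z)(z''s_\alpha)&=c_\alpha B_\alpha(z,z''),\\
(vC_z)(s_0x')&=B_0(z,\pi(xx')).
\end{aligned}
\end{equation}
Note that $B_0(z,\pi w)=u(w)$ when $z=(0,u)\in Z_1$. It follows from \eqref{E:eval} that $\mb_1=0$, that $z\mapsto C_z$ is injective, and that $R_3=s_1^2Z$.

The space $\mb_2$ contains the elements
\begin{equation}\label{E:quad}
q_w=w-s_0\pi w,\qquad s_\alpha x\quad(\alpha\ge1),\qquad s_\alpha s_{\alpha'}\quad(\alpha\ne\alpha').
\end{equation}
Modulo these, an element of $\mb_2$ has the shape $q'+\sum c_\alpha s_\alpha^2+s_0x$ with $q'\in ZV$. Multiplying it by $zz'$ and applying $F_{(1,\dots,1)}$ shows that every $c_\alpha$ is zero. Doing the same with $zx'$ shows that $x=0$. So $\mb_2$ is spanned by \eqref{E:quad} and $\mb_2\cap ZV$. Consequently $R/ZR$ has Hilbert function $(1,n+4,n+4)$ and length $2n+9$.

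\smallskip\noindent
\emph{The upper bound.} Let $t\in(\sk^\times)^J$, and let $G$ be a functional on $\Sym^4X$, extended by zero on the other monomials of $P$. Put $F=F_t+G$. Since $zF=C_{tz}$, the Gorenstein ring $S=P/\ann F$ is a cover of $R$. Its kernel is $\mq=(0:_SZ)$, and so $(0:_S\mq)=ZS$. The associated Teter map therefore has image $ZR$.

The second term in Lemma \ref{L:count} is the rank of the pairing $F(uv)$ on $\mb$. Since $\mb_1=0$, only $\mb_2$ contributes. The space $\mb_2\cap ZV$ and the last two families in \eqref{E:quad} are orthogonal to $\mb_2$, while
\[
F(q_wq_{w'})=F(q_ww')=G(ww')-Q_t(w,w').
\]
Hence $\tau(R)\le2n+9$ and $g(R)\le2n+9+\grk(Q_t)$.

\smallskip\noindent
\emph{The Teter maps.} Let $f$ be any Teter map. We claim that there is $t\in\sk^J$ with
\begin{equation}\label{E:teter}
f(C_z)\equiv tz\pmod{\m^2}\qquad\text{for all }z\in Z.
\end{equation}
Evaluate the identity $f(C_z)C_{z'}=f(C_{z'})C_z$ on $P_3$. As the $C_z$ span a space of dimension at least two, $f(C_z)$ has no constant term. Write its linear term as $Lz+\sum c_\alpha(z)s_\alpha+x(z)$, with $L\in\operatorname{End}(Z)$ and $x(z)\in X$. Now evaluate the identity on $P_2$, using the three lines of \eqref{E:eval}.

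The first line says that $L$ is self-adjoint for each $B_\alpha$. By $B_1$ its matrix is symmetric, by $B_2$ it is diagonal, and by $B_3$ it is scalar on each block. So $Lz=tz$ for some $t$.

The second line says that $c_\alpha(z)B_\alpha(z',\cdot)=c_\alpha(z')B_\alpha(z,\cdot)$. Since $B_\alpha$ has rank at least two, $c_\alpha=0$.

The third line says that $B_0(z',\pi(x(z)x'))=B_0(z,\pi(x(z')x'))$ for all $x'\in X$. For $h\in X^*$, let $z_h=(0,u_h)\in Z_1$, where $u_h(xx')=h(x)h(x')$. Taking $z=z_h$ and $z'=z_{h'}$ gives $h'(x(z_h))h'=h(x(z_{h'}))h$. Thus $h'(x(z_h))=0$ whenever $h'$ is independent of $h$, and so $x(z_h)=0$. Taking $z'=z_h$ and $z$ arbitrary now gives $h(x(z))=0$ for all $h$. This proves \eqref{E:teter}.

If some $t_j$ is zero, then \eqref{E:teter} gives
\begin{equation}\label{E:degen}
\lambda(R/f(\omega))\ge1+(n+4)+2N\ge2n+9+N,
\end{equation}
because $N\ge n+4$. If no $t_j$ is zero, then $(f(\omega)+\m^3)/\m^3$ has dimension at most $\dim Z+\dim ZR_1$, and so $\lambda(R/f(\omega))\ge2n+9$. Hence $\tau(R)=2n+9$.

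\smallskip\noindent
\emph{The lower bound.} Let $S$ be any cover, with kernel $\mq$ and Teter map $f$, and regard $\omega$ as an ideal of $S$. Since Gauss ranks are at most $N$, by \eqref{E:degen} we may assume that no $t_j$ in \eqref{E:teter} is zero. By Lemma \ref{L:count}, it suffices to prove that $\lambda(\mq/(\mq\cap\omega))\ge\grk(Q_{t^{-1}})$.

In $R$ we have $w=s_0\pi w$ for $w\in W$. By \eqref{E:teter}, $f(s_0C_{t^{-1}\pi w})\equiv w$ modulo $\m^3$, and $\m^3=s_1^2Z\inc f(\m^2\omega)$. We can therefore choose elements
\[
\eta_w\in s_0C_{t^{-1}\pi w}+\m^2\omega\qquad\text{with }f(\eta_w)=w,
\]
depending linearly on $w$. Let $\sigma\in\soc(\omega)$ be the functional that takes the constant term. Since $\m^4=0$, we get $w'\eta_w=Q_{t^{-1}}(w,w')\sigma$ for $w'\in W$.

By Setup \ref{S1}.2, we may make $S\to R$ a map of $\sk$-algebras. Lift $X$ linearly to $S$, and write $w\mapsto\tilde w$ for the induced algebra map $\Sym X\to S$. The elements $b_w=\tilde w-\eta_w$ lie in $\mq$. Using $\mq\omega=0$, we find
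\[
b_wb_{w'}=b_w\tilde w'=\tilde w\tilde w'-Q_{t^{-1}}(w,w')\sigma .
\]
Apply a $\sk$-linear functional on $S$ which sends $\sigma$ to $1$. The right side becomes a Hankel form minus $Q_{t^{-1}}$. The left side factors through $\mq/(\mq\cap\omega)$, so its rank is at most the length of this module.
\end{proof}

To use the proposition, we need forms whose Gauss rank is nearly their rank and is much larger than $n$. General forms have this property, uniformly in a family. We use the monomial basis of $W$ to identify forms with $N\times N$ matrices.

\begin{lemma}\label{L:generic}
Let $\mathcal M$ be an affine space of dimension $a$ of symmetric $D\times D$ matrices over $\sk$, where $D\le n(n-1)/2$, and let $\rho\ge1$ be an integer. There is a nonzero polynomial $H$ over $\overline\sk$, of degree at most $4^{N^2}$, with the following property. If $\varphi$ is a $D\times N$ matrix over $\sk$ with $H(\varphi)\ne0$, then for every extension field $K$ and every $M\in\mathcal M(K)$ of rank at least $\rho$,
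\[
\grk_K(\varphi^\tr M\varphi)\ge\rho-\frac{5D^2+2n^3+a}{N}.
\]
\end{lemma}

\begin{proof}
By the Nullstellensatz it is enough to work over $\overline\sk$. Put $\nu=5D^2+2n^3$. For a $D\times N$ matrix $\varphi$, let $\Gamma_\varphi$ be the linear map sending a $D\times N$ matrix $u$ to the class of $\varphi^\tr u+u^\tr\varphi$ modulo Hankel forms. Let $U$ be the open set where $\dim\ker\Gamma_\varphi\le\nu$. We first show that $U$ is nonempty.

Choose a graph on a basis of $X$ with $D$ edges and all degrees at most $\Delta=2D/n+1$. Regard its edges as squarefree monomials in $W$, and let $\varphi$ be the projection onto these $D$ coordinates. If $\varphi^\tr u+u^\tr\varphi$ is a Hankel form $G$, then $G$ vanishes on every product of two quadratic monomials that are not edges.

Suppose that a squarefree quartic monomial is not such a product. Then each of its three factorizations into quadratic monomials involves an edge, so it contains two adjacent edges. There are at most $n^2\Delta^2/2\le4D^2+n^2$ such monomials. At most $n^3$ quartic monomials are not squarefree. Moreover, the solutions of $\varphi^\tr u+u^\tr\varphi=0$ are the products of skew matrices with $\varphi$. Altogether
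\[
\dim\ker\Gamma_\varphi\le4D^2+n^2+n^3+D^2/2\le\nu .
\]
Thus $U$ contains the nonvanishing locus of a nonzero minor of $\Gamma_\varphi$, of degree at most $N^2$.

Let $r$ be the largest integer with $Nr<N\rho-\nu-a$. We may assume that $r\ge0$. Fix $M\in\mathcal M$ of rank at least $\rho$, and consider the map sending $\varphi\in U$ to the class of $\varphi^\tr M\varphi$. Its differential is $v\mapsto\Gamma_\varphi(Mv)$, which has rank at least $N\rho-\nu$. So its fibers have dimension at most $ND-N\rho+\nu$. The classes of forms of rank at most $r$ make up a set of dimension at most $Nr$. Now let $M$ vary. The set $\mathcal B$ of all $\varphi\in U$ such that $\grk(\varphi^\tr M\varphi)\le r$ for some $M\in\mathcal M$ of rank at least $\rho$ satisfies
\[
\dim\mathcal B\le a+Nr+(ND-N\rho+\nu)<ND .
\]

It remains to bound the degree. The set $\mathcal B$ is a linear projection of an open subset of the variety
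\[
\{(\varphi,M,h,G):\varphi^\tr M\varphi=h^\tr h+G\},
\]
where $h$ is an $r\times N$ matrix and $G$ is Hankel. This variety is defined by at most $N^2$ equations of degree at most three. By B\'ezout's inequality, and since linear projection does not raise degree \cite{H}, the closure of $\mathcal B$ lies in a hypersurface of degree at most $3^{N^2}$. Take for $H$ the product of its equation and the minor above.
\end{proof}

\section{\large The Main Theorem}

Polynomial equations can be encoded by the minimal rank in an affine space of matrices, as in \cite{BFS}. We need a version with a gap between the solvable and the unsolvable case. The proof is the flat extension argument of Curto and Fialkow \cite{CF}.

\begin{lemma}\label{L:moment}
Let $\Sigma$ be a finite set of polynomials of degree at most two in $r$ variables over $\sk$, and let $d\ge2$. By linear algebra one finds a nonempty affine space $\mathcal L$ of symmetric matrices over $\sk$, of size at most $\binom{r+d}{d}$, such that for every extension field $K$:\\
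{\rm i)} if $\Sigma$ has a zero in $K$, then $\mathcal L(K)$ contains a matrix of rank one;\\
{\rm ii)} if $\mathcal L(K)$ contains a matrix of rank less than $d$, then $\Sigma$ has a zero in an extension of $K$ of degree less than $d$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Let $P_{\le j}$ be the space of polynomials of degree at most $j$. Consider the functionals $\theta$ on $P_{\le2d}$ with $\theta(1)=1$ and $\theta(pP_{\le d})=0$ for all $p\in\Sigma$. Let $\mathcal L$ consist of the corresponding forms $\langle u,v\rangle=\theta(uv)$ on $P_{\le d}$. Evaluation at a zero of $\Sigma$ gives (i). If there is no such functional, then $\Sigma$ has no zero in any extension. In that case we take for $\mathcal L$ the $d\times d$ identity matrix alone.

For (ii), work over $K$ and let $r_j$ be the rank of the form on $P_{\le j}$. Since $1\le r_1\le\dots\le r_d<d$, we have $r_{j-1}=r_j$ for some $j$ with $2\le j\le d$. Let $M$ be the quotient of $P_{\le j}$ by its radical. Then $P_{\le j-1}$ maps onto $M$.

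For $u,v\in P_{\le j-1}$ we have $\langle x_iu,v\rangle=\langle u,x_iv\rangle$. So multiplication by $x_i$ induces a self-adjoint operator $T_i$ on $M$. These operators commute, because $\langle T_iT_lu,v\rangle=\theta(x_ix_luv)$. They make $M$ a cyclic $K[x]$-module, in which $u\cdot1$ is the class of $u$ for every $u\in P_{\le j}$. The elements of $\Sigma$ have class zero. Hence $M$ is a nonzero quotient of $K[x]/(\Sigma)$ of dimension less than $d$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\sk$ be a field of characteristic zero. Fix an integer $d\ge2$ and a rational number $0<\varepsilon\le1$. For every finite set $\Sigma$ of polynomials of degree at most two over $\sk$, there are an integer $m\geq 1$ and a standard graded non-Gorenstein Artinian $\sk$-algebra $R$ with $\m^4=0$, such that for every extension field $K$:\\
{\rm i)} if $\Sigma$ has a zero in $K$, then $g(R_K)\le(1+\varepsilon)m$;\\
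{\rm ii)} if $\Sigma$ has no zero in any extension of $K$ of degree less than $d$, then $g(R_K)\ge(d-\varepsilon)m$.\\
Such a pair $(R,m)$ is produced with probability at least $3/4$ by an algorithm using polynomially many random bits and field operations. For $\sk=\Q$ it runs in polynomial time.
\end{theorem}

\begin{proof}
Write the space of Lemma \ref{L:moment} as $\mathcal L=M_0+\langle M_1,\dots,M_a\rangle$. Let $N_0$ be the size of its matrices, so that $a\le N_0^2$. Put
\[
\mu=\lceil16N_0^2/\varepsilon\rceil,\qquad n=\mu^2,\qquad m=\mu^3,\qquad D=N_0m .
\]
Then $D\le n(n-1)/2$. Since $N>\mu^4/2$, we also have
\begin{equation}\label{E:small}
2n+9\le\varepsilon m,\qquad \frac{5D^2+2n^3+a}{N}\le16N_0^2\mu^2\le\varepsilon m .
\end{equation}

Apply Lemma \ref{L:generic} to $\mathcal M=\{M\otimes I_m:M\in\mathcal L\}$ and $\rho=dm$. Choose the entries of $\varphi$ independently and uniformly from $\{1,\dots,4^{N^2+1}\}$. By the Schwartz--Zippel lemma \cite{S}, we have $H(\varphi)\ne0$ with probability at least $3/4$. Assume that this is the case, and put $Q(M)=\varphi^\tr(M\otimes I_m)\varphi$. Let $R$ be the ring which Proposition \ref{P:real} attaches to the list
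\[
Q(M_0),\quad Q(M_1),\ Q(M_1),\quad\dots,\quad Q(M_a),\ Q(M_a).
\]
Every element of $K$ is a sum of two nonzero elements. So the combinations of this list with coefficients in $K^\times$ are exactly the forms $t_0Q(M)$ with $t_0\in K^\times$ and $M\in\mathcal L(K)$. Therefore
\[
g(R_K)=2n+9+\min\{\grk_KQ(M):M\in\mathcal L(K)\}.
\]

In case (i), some $M$ has rank one, and then $Q(M)$ has rank at most $m$. In case (ii), every $M\otimes I_m$ has rank at least $dm$, and Lemma \ref{L:generic} applies. Both assertions now follow from \eqref{E:small}. For fixed $d$ and $\varepsilon$, the dimensions of all the matrices involved, and the number of digits in the entries of $\varphi$, are polynomial in the size of $\Sigma$.
\end{proof}

We can now prove the statements announced in the introduction. We use the fact that no algorithm decides whether a finite system of polynomial equations over $\sk$ has a solution in $\sk$, for $\sk=\Q(t)$ \cite{D} and for $\sk=\Q$ \cite{O}.

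\begin{theorem}\label{T:cons}
The following hold already for graded algebras with $\m^4=0$.\\
{\rm 1)} Let $\sk$ be $\Q(t)$ or $\Q$, and let $C<2$. No algorithm takes a $\sk$-algebra $R$ and returns a number between $g(R)$ and $Cg(R)$.\\
{\rm 2)} Let $K$ be any field of characteristic zero and $C$ any constant. Unless ${\rm NP}\inc{\rm BPP}$, no polynomial time algorithm takes a $\Q$-algebra $R$ and returns a number between $g(R_K)$ and $Cg(R_K)$.\\
{\rm 3)} The ratio $g(R)/g(R_\C)$ is unbounded on non-Gorenstein $\Q$-algebras.\\
{\rm 4)} Over every field of characteristic zero there are algebras with $\tau(R)$ arbitrarily large and $g(R)\ge\tau(R)^2/200$.
\end{theorem}

\begin{proof}
1) Introducing variables for products turns any polynomial system into one of degree at most two. Apply Theorem \ref{T:main} with $d=2$ and with $\varepsilon$ so small that $C(1+\varepsilon)<2-\varepsilon$. For a correct pair $(R,m)$, the number returned is less than $(2-\varepsilon)m$ exactly when the system is solvable in $\sk$. Running through all the finitely many choices of $\varphi$ and taking the majority would therefore decide solvability.

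2) Encode a 3-SAT formula by the equations $x_i^2=x_i$, together with the equations $y=(1-l_1)(1-l_2)$ and $y(1-l_3)=0$ for each clause $l_1\vee l_2\vee l_3$. Here $y$ is a new variable for each clause, and the negation of $x_i$ is read as $1-x_i$. If the formula is satisfiable, the system has a rational solution. Otherwise it has no solution in any field. Apply Theorem \ref{T:main} with $\varepsilon=1$ and $d>2C+1$. An algorithm as in the statement would then decide satisfiability in randomized polynomial time.

3) Take the system $x_1x_i=x_{i+1}$ for $1\le i<d$, together with $x_d=2$. Each solution generates a field of degree $d$ over $\Q$. With $\varepsilon=1$, Theorem \ref{T:main} gives $g(R)\ge(d-1)m$ and $g(R_\C)\le2m$.

4) Apply Lemma \ref{L:generic} with $D=\rho=\lfloor n^2/20\rfloor$ and $\mathcal M=\{I_D\}$. We obtain a form $Q$ with
\[
\grk(Q)\ge D-10D^2/n^2-4n\ge D/2-4n .
\]
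The ring which Proposition \ref{P:real} attaches to $Q$ has $\tau(R)=2n+9$ and $g(R)\ge n^2/40-O(n)$. This exceeds $\tau(R)^2/200$ for large $n$.
\end{proof}

\begin{remark}
The proof of (1) works over any computable field of characteristic zero for which solvability is undecidable. The converse also holds. In characteristic zero the covers of a $\sk$-algebra are $\sk$-algebras. So the existence of a cover of given length is the solvability in $\sk$ of a polynomial system, whose unknowns are a multiplication table, a surjection onto $R$ with nilpotent kernel, and a nondegenerate functional. Hence $g$ is computable over such a field exactly when polynomial systems over it are decidable. In particular, $g$ is computable over $\overline\Q$, though by (2) not efficiently unless ${\rm NP}\inc{\rm BPP}$.
\end{remark}

\begin{remark}
The image of a Teter map is a self-dual ideal \cite[Remark 4.2]{A1}. So part (4) implies that Questions 3.9 and 3.10 of \cite{A1}, which ask whether self-dual ideals give the exact value of $g(R)$, have negative answers. Theorem \ref{T:bound} is what survives of them. For each fixed $\ell\ge4$, its quadratic bound is optimal up to a constant factor.
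\end{remark}

Without a bound on the Loewy length, our results place the optimal exponent between two and three. We leave the following open.

\begin{question}
Is there a constant $C$ such that $g(R)\le C\,\tau(R)^2$ for every Artinian local ring $R$?
\end{question}

\end{document}
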